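\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathcal L}

\begin{document}

\title{Classification and symmetry breaking for Toda systems with nonlinear Neumann boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine for which simple Lie algebras all solutions of the half-Laplacian Toda system on the circle are M\"obius images of the constant one: this happens exactly for $SU(2)$ and $SU(3)$. The same dichotomy holds for Toda systems on the disc with exponential Neumann conditions when the boundary terms dominate. For $SU(3)$ we also classify the solutions on the disc when a boundary coefficient is negative, and we show that mass quantization fails on the line. The main ingredient is a maximum principle for a holomorphic cubic differential which is not real on the boundary.
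\end{abstract}

\section{Introduction}

Let $D\subset\mathbb C$ be the unit disc and $\nu$ its outer normal. The conformally invariant Neumann problem for the Toda system is
\begin{equation}\label{toda}
\left\{\begin{array}{ll}
-\Delta u_i=2\sum_{j=1}^n a_{ij}\delta_j e^{2u_j} &\mbox{ in } D,\\[1mm]
\partial_\nu u_i+1=\sum_{j=1}^n a_{ij}c_je^{u_j} &\mbox{ on }\partial D,
\end{array}\right.\qquad 1\le i\le n,
\end{equation}
where $A=(a_{ij})$ is the Cartan matrix of a simple Lie algebra, $\delta_j\ge0$, $c_j\in\R$ and $(\delta_j,c_j)\ne(0,0)$. After adding constants to the $u_j$ we may and do assume
$$\delta_j=1-c_j^2,\qquad c=(c_1,\dots,c_n)\in[-1,1]^n .$$
Solutions are taken in $C^2(\overline D)$, so they are smooth up to the boundary. For $c=(1,\dots,1)$ the $u_i$ are harmonic, and (\ref{toda}) becomes the nonlocal system
\begin{equation}\label{circle}
\Lambda v_i+1=\sum_{j=1}^n a_{ij}e^{v_j}\quad\mbox{ on }\partial D,\qquad \Lambda=(-\Delta)^{1/2}.
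\end{equation}
If $u$ solves (\ref{toda}) and $\mathfrak m$ is a conformal automorphism of $D$, then the \emph{M\"obius image} $(u_i\circ \mathfrak m+\log|\mathfrak m'|)_i$ is again a solution.

\begin{defin}
A solution of (\ref{toda}) is \emph{standard} if it is a M\"obius image of a radial solution.
\end{defin}

For $n=1$, (\ref{toda}) describes the metrics of constant Gauss curvature and constant boundary geodesic curvature, and every solution is standard. This was proved, in the half-plane formulation, by Li-Zhu \cite{LZ}, Ou \cite{Ou} and Zhang \cite{Zh}. Other proofs and extensions are due to Hang-Wang \cite{HW}, Wang \cite{Wa} and Cai-Shouman \cite{CS}. Da Lio-Martinazzi-Rivi\`ere \cite{DMR} treated (\ref{circle}) with $n=1$ and its counterpart on the line, where all finite mass solutions are bubbles of mass $2\pi$ in the normalization $(-\Delta)^{1/2}u=e^u$.

For $n\ge2$ the theory in the whole plane is well developed. Jost-Wang \cite{JW} classified the finite mass solutions of the $SU(n+1)$ system, and Lin-Wei-Ye \cite{LWY} included a singular source and proved non-degeneracy. In both cases the masses are quantized. These results also cover (\ref{toda}) for $SU(n+1)$ with $c=0$, by reflection, and recent work on surfaces with boundary concerns such homogeneous Neumann conditions, see \cite{HZ,HWZ}. Exponential boundary terms appear in boundary Toda field theory \cite{FR,CH1,CH2}. Fractional Toda systems were studied by Fazly-Yang \cite{FY}, whose Liouville theorems concern stable solutions, and solutions of finite Morse index in supercritical dimensions.

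To our knowledge no classification was known for (\ref{toda}) with $n\ge2$ and $c\neq0$, or for (\ref{circle}) with $n\ge 2$. There are two obstacles. The off-diagonal entries of $A$ have the wrong sign for the method of moving planes. Moreover, the higher holomorphic invariants, whose vanishing gives the classification in the plane, are not real on $\partial D$ and cannot be continued by reflection. The purpose of this article is to decide whether the scalar classification extends to Toda systems. The answer depends on the Lie algebra.

We start with $SU(3)$, where $a_{11}=a_{22}=2$ and $a_{12}=a_{21}=-1$. If $c_1c_2>0$ and $c_1,c_2>-1$, set
$$\omega=\mathrm{sgn}(c_1)\sqrt{1-\delta_1\delta_2},\qquad b_i=\frac{c_i}{\omega},\qquad
R_i(z)=b_i^2\,\frac{1+\omega}2+\delta_ib_{3-i}^2|z|^2+b_i^2\,\frac{1-\omega}2|z|^4,$$
and define $u^c$ by
\begin{equation}\label{uc}
e^{2u^c_1}=b_1^2\,R_2/R_1^2,\qquad e^{2u^c_2}=b_2^2\,R_1/R_2^2 .
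\end{equation}

\begin{thm}\label{thm1}
Let $A$ be the Cartan matrix of $SU(3)$. There is $c_*\in(0,1)$ such that the following holds.
\begin{enumerate}
\item[(i)] If $c_1,c_2\in[c_*,1]$, or if $c_1,c_2\in(-1,0)$, then the solutions of (\ref{toda}) are exactly the M\"obius images of $u^c$.
\item[(ii)] If $c_1c_2\le0$ and $c\ne0$, or if $\min\{c_1,c_2\}=-1$, then (\ref{toda}) has no solution.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm2}
Let $A$ be the Cartan matrix of any other simple Lie algebra of rank $n\ge2$. There is $c_*\in(0,1)$ such that (\ref{toda}) has a non-standard solution for every $c\in[c_*,1]^n$.
\end{thm}

For the nonlocal system this gives a complete answer. It also turns out that the $SU(3)$ coupling is isolated among its deformations.

\begin{cor}\label{cor1}
All solutions of (\ref{circle}) are M\"obius images of the constant solution if and only if $A$ is the Cartan matrix of $SU(2)$ or $SU(3)$. If instead $A=\left(\begin{smallmatrix}2&-\tau\\-\tau&2\end{smallmatrix}\right)$ with $\frac23<\tau<2$, the same property holds if and only if $\tau=1$.
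\end{cor}

Finally we consider the $SU(3)$ system on the line,
\begin{equation}\label{line}
(-\Delta)^{1/2}u_i=\sum_{j=1}^2a_{ij}e^{u_j}\ \mbox{ in }\R,\qquad M_i:=\int_\R e^{u_i}<\infty,\qquad\int_\R\frac{|u_i|}{1+x^2}<\infty ,
\end{equation}
understood in the sense of distributions. In contrast with \cite{DMR,JW,LWY}, the masses are not quantized.

\begin{thm}\label{thm3}
The masses of any solution of (\ref{line}) lie on the ellipse
\begin{equation}\label{ellipse}
M_1^2-M_1M_2+M_2^2=\pi(M_1+M_2).
\end{equation}
They are equal if and only if $e^{u_1}=e^{u_2}=2\lambda/(\lambda^2+(x-x_0)^2)$ for some $\lambda>0$ and $x_0\in\R$. Every point of (\ref{ellipse}) close enough to $(2\pi,2\pi)$ is the pair of masses of a solution.
\end{thm}

\begin{rem}
Theorem \ref{thm1} leaves open the case $0<\min\{c_1,c_2\}<c_*$. We expect the conclusion of (i) to hold there, but we do not prove it.
\end{rem}

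The constant solution of (\ref{circle}) for $SU(3)$ is degenerate: besides the M\"obius directions, its linearization annihilates $(1,-1)\cos3\theta$ and $(1,-1)\sin3\theta$. So even local uniqueness does not follow from the linear theory. Our proof uses the classical quadratic and cubic invariants $T$ and $W$ of the Toda system (see \cite{JW,LWY}). The first one vanishes, like the Schwarzian in \cite{HW}. The second one is not real on $\partial D$, but its imaginary part there contains no derivatives. The key point is to compare the boundary maximum of $|W|$ with that of a first order quantity $E$. Hopf's lemma bounds the former by the latter, while the second derivative test for $E$ gives the opposite inequality. Hopf's lemma and tangential derivatives were combined for a single equation in \cite{Wa}. For negative $c_i$ we use instead a weighted integral identity, in the spirit of the scalar identities in \cite{CS}.

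The article is arranged as follows. In section two we compute the invariants and their boundary values. Theorem \ref{thm1} is proved in section three. The non-standard solutions are constructed in section four, and Theorem \ref{thm3} is proved in section five.

\section{Some facts on the $SU(3)$ system}

In this section and the next one, $u$ solves (\ref{toda}) for $SU(3)$. We write $\oint$ for $\int_{\partial D}\cdot\,d\theta$. Integrating the equations for $(2u_1+u_2)/3$ and $(u_1+2u_2)/3$ gives
\begin{equation}\label{mass}
2\delta_i\int_De^{2u_i}+c_i\oint e^{u_i}=2\pi,\qquad i=1,2.
\end{equation}
Let $\sigma=(u_1+u_2)/2$, $\phi=(u_1-u_2)/2$ and
\begin{align*}
\K&=\delta_1e^{2\phi}+\delta_2e^{-2\phi},& k&=\tfrac12(c_1e^\phi+c_2e^{-\phi}),\\
\LL&=\delta_1e^{2\phi}-\delta_2e^{-2\phi},& \ell&=\tfrac12(c_1e^\phi-c_2e^{-\phi}).
\end{align*}
Then (\ref{toda}) reads
\begin{equation}\label{sys}
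-\Delta\sigma=e^{2\sigma}\K,\quad-\Delta\phi=3e^{2\sigma}\LL,\qquad
\partial_\nu\sigma+1=e^\sigma k,\quad\partial_\nu\phi=3e^\sigma\ell .
\end{equation}
Define
\begin{gather*}
\Gamma=2\sigma_z,\quad P=\tfrac23\phi_z,\quad P_1=P_z-\Gamma P,\quad P_2=\partial_zP_1-2\Gamma P_1,\\
T=\Gamma_z-\tfrac12\Gamma^2-\tfrac32P^2,\qquad W=P_2-2P^3 .
\end{gather*}
On $\partial D$ a prime denotes the arclength derivative $e^{-\sigma}\partial_\theta$, and we put
$$\zeta=z'=\ii ze^{-\sigma},\qquad p=\phi'/3 .$$

\begin{lem}\label{lem1}
$W$ is holomorphic and $T\equiv0$. On $\partial D$ we have $W\zeta^3=w+\ii q$, where
\begin{equation}\label{wq}
w=p''-2p^3+(8\cosh2\phi-c_1c_2)\,p,\qquad q=c_1e^{-\phi}-c_2e^{\phi},
\end{equation}
and
\begin{equation}\label{hill}
1-2\sigma_{\theta\theta}+\sigma_\theta^2=Qe^{2\sigma},\qquad Q:=2\cosh2\phi-c_1c_2-3p^2 .
\end{equation}
\end{lem}

\noindent{\bf Proof of Lemma \ref{lem1}:} By (\ref{sys}), $\Gamma_{\bar z}=-\frac12e^{2\sigma}\K$ and $P_{\bar z}=-\frac12e^{2\sigma}\LL$. Also $\K_z=3\LL P$ and $\LL_z=3\K P$. Hence
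$$T_{\bar z}=0,\qquad\partial_{\bar z}P_1=-e^{2\sigma}\K P,\qquad\partial_{\bar z}P_2=-3e^{2\sigma}\LL P^2=\partial_{\bar z}(2P^3),$$
so $T$ and $W$ are holomorphic.

On $\partial D$ we have $2\ii z\partial_z=\partial_\theta+\ii\partial_\nu$. The boundary conditions therefore give
\begin{equation}\label{frame}
P\zeta=p+\ii\ell,\qquad \zeta'/\zeta=\ii e^{-\sigma}-\sigma'=\ii k-\Gamma\zeta .
\end{equation}
Since $f'=f_z\zeta+f_{\bar z}\bar\zeta$ for any function $f$, it follows that
$$(f_z-m\Gamma f)\zeta^{m+1}=(f\zeta^m)'-\ii mk\,f\zeta^m-e^{-2\sigma}f_{\bar z}\zeta^{m-1}.$$
We apply this to $(f,m)=(P,1)$ and $(P_1,2)$. Using $k'=3\ell p$, $\ell'=3kp$ and $\LL'=6\K p$, we get
\begin{align*}
P_1\zeta^2&=p'+k\ell+\tfrac12\LL+2\ii kp,\\
P_2\zeta^3&=p''+(3\ell^2+7k^2+4\K)p+\ii(6\ell p^2-2k^2\ell+\K\ell-k\LL).
\end{align*}
Subtracting $2(p+\ii\ell)^3$,
$$W\zeta^3=p''-2p^3+(9\ell^2+7k^2+4\K)p+\ii\big(\K\ell-k\LL-2\ell(k^2-\ell^2)\big).$$
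This is (\ref{wq}), because $k^2-\ell^2=c_1c_2$ and $\delta_i+c_i^2=1$.

Next, $\Gamma_z\zeta^2=(\Gamma\zeta)'-\Gamma\zeta'+\frac12\K$. With (\ref{frame}) this gives
$$T\zeta^2=\sigma''+\tfrac12\sigma'^2-\tfrac12e^{-2\sigma}+\tfrac12(\K+k^2)+\ii k'-\tfrac32(p+\ii\ell)^2 .$$
The imaginary part is $k'-3p\ell=0$. Thus the holomorphic function $z^2T$ is real on $\partial D$ and vanishes at $0$, so $T\equiv0$. The real part is (\ref{hill}), since $\K+k^2+3\ell^2=2\cosh2\phi-c_1c_2$. $\Box$

\begin{lem}\label{lem2}
Let $U_\pm=e^{-2\sigma\mp2\phi/3}$. Then
\begin{equation}\label{ident}
\oint qe^{3\sigma}=0,\qquad\int_D(1-|z|^2)^2|W|^2U_\pm=\pm\oint q\,e^{\sigma\mp2\phi/3}.
\end{equation}
\end{lem}

\noindent{\bf Proof of Lemma \ref{lem2}:} On $\partial D$ we have $z^3W=e^{3\sigma}(\ii w-q)$. This function has mean zero, which is the first identity. From $\partial_z\log U_\pm=-\Gamma\mp P$ and $T=0$ we compute
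$$\partial_z^2U_\pm=\big(\tfrac12\Gamma^2\pm\Gamma P-\tfrac12P^2\mp P_1\big)U_\pm,\qquad\partial_z^3U_\pm=\mp WU_\pm .$$
Let $\chi=(1-z\bar z)^2$. Then $\partial_z^3\chi=0$, and on $\partial D$ we have $\chi=\chi_z=0$ and $\chi_{zz}=2\bar z^2$. Since $\partial_z\overline W=0$ and $\int_D\partial_zF=\frac12\oint\bar zF$, we obtain for $U=U_\pm$
$$\mp\int_D\chi|W|^2U=\int_D\partial_z\big[\overline W(\chi U_{zz}-\chi_zU_z+\chi_{zz}U)\big]=\oint\overline{z^3W}\,U .$$
Taking real parts gives the second identity. $\Box$

\medskip

When $c_1c_2>0$ we let $\phi_0=\frac12\log(c_1/c_2)$, the value of $\phi$ at which $q$ vanishes.

\begin{lem}\label{lem3}
Let $c_1c_2>0$ and $c_1,c_2>-1$. Then $u^c$ solves (\ref{toda}). If a solution $u$ has $\phi\equiv\phi_0$ on $\partial D$, then $u$ is a M\"obius image of $u^c$.
\end{lem}

\noindent{\bf Proof of Lemma \ref{lem3}:} Since $\omega>-1$, each $R_i$ is positive. Using $\omega^2=1-\delta_1\delta_2=c_1^2+\delta_1c_2^2=c_2^2+\delta_2c_1^2$ one checks that
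$$\Delta\log R_i=4\delta_ie^{2u^c_i}\ \mbox{ in }D,\qquad R_i=1,\quad\partial_\nu R_i=2(1-c_ib_i)\ \mbox{ on }\partial D .$$
Hence $u^c$ is a solution, and $e^{u_i^c}=b_i$ on $\partial D$.

If $\phi\equiv\phi_0$ on $\partial D$, then $Q\equiv\omega^2/(c_1c_2)$. By (\ref{hill}), $y=e^{-\sigma}$ satisfies $2yy_{\theta\theta}-y_\theta^2+y^2=Q$, so $y_{\theta\theta\theta}+y_\theta=0$. Thus $y$ is a positive trigonometric polynomial of degree at most one, that is, a constant multiple of $1/|\mathfrak m'|$ for an automorphism $\mathfrak m$. After a M\"obius transformation we may assume that $y$ is constant. Then $y=\sqrt Q$ and $e^{u_i}=b_i$ on $\partial D$, so $u$ and $u^c$ have the same Cauchy data. Their difference $f$, extended by zero outside $D$, belongs to $W^{2,\infty}(\R^2)$ and satisfies $|\Delta f|\le\mathrm{const}\cdot|f|$. By unique continuation $f\equiv0$. $\Box$

\section{The Proof of Theorem \ref{thm1}}

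If $c_1c_2\le0$ and $c\ne0$, then $q$ has a strict sign, which contradicts the first identity in (\ref{ident}). If $c_i=-1$, then (\ref{mass}) fails. This proves (ii). By Lemma \ref{lem3}, for (i) it suffices to show that $\phi\equiv\phi_0$ on $\partial D$. We set
$$\bar c=\sqrt{c_1c_2},\qquad S=\sinh(\phi-\phi_0),\qquad C=\cosh(\phi-\phi_0),$$
so that $S'=3pC$ and $C'=3pS$.

\medskip
{\bf Case one:} $c_1,c_2\in(-1,0)$.

Here $q=2\bar cS$. We multiply the two versions of the second identity in (\ref{ident}) by $e^{\pm2\phi_0/3}$ and add them. This gives
$$0\le-4\bar c\oint e^\sigma\sinh(\phi-\phi_0)\sinh\tfrac23(\phi-\phi_0),$$
and therefore $\phi\equiv\phi_0$ on $\partial D$.

\medskip
{\bf Case two:} $c_1,c_2>0$.

Now $q=-2\bar cS$ and $k=\bar c\cosh(\phi+\phi_0)$. With $\epsilon=2|\phi_0|$ we have
\begin{equation}\label{eps}
k\ge\bar ce^{-\epsilon}C,\qquad\cosh2\phi\le e^\epsilon(1+2S^2).
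\end{equation}
Let $h$ be the harmonic extension of $\sigma|_{\partial D}$, and let $\hat k=e^{-\sigma}(1+\partial_\nu h)$. This is the boundary curvature of the flat metric $e^{2h}|dz|^2$. Applying Green's formula to $\sigma-h$ we find, for $z_0\in\partial D$,
\begin{equation}\label{khat}
\hat k(z_0)=k(z_0)+e^{-\sigma(z_0)}\int_D\frac{1-|z|^2}{2\pi|z-z_0|^2}\big(\delta_1e^{2u_1}+\delta_2e^{2u_2}\big)\ge k(z_0).
\end{equation}
The following lemma is the main step.

\begin{lem}\label{key}
Suppose that $S\not\equiv0$ on $\partial D$ and that $\hat k\ge\gamma C$ on $\partial D$ for a constant $\gamma>0$. Then $E=p^2+\gamma^2S^2$ has a maximum point on $\partial D$ at which
\begin{equation}\label{star}
(9\gamma^2-8e^\epsilon)(1+2S^2)+2p^2\le\frac{2\bar c}\gamma-\bar c^{\,2}.
\end{equation}
\end{lem}

\noindent{\bf Proof of Lemma \ref{key}:} Put $N=w+\ii q$ and $\beta=\bar c/\gamma$. Let $G=e^{h+\ii\tilde h}$, where $\tilde h$ is a harmonic conjugate of $h$, and let $f=W/G^3$. Then $f$ is holomorphic, smooth up to $\partial D$ and not identically zero. On $\partial D$ we have $N=f\cdot(G\zeta)^3$, $|G\zeta|=1$ and $(G\zeta)'=\ii\hat k\,G\zeta$.

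Consider a maximum point of $|N|=|f|$ on $\partial D$. There $|f|'=0$ and $\partial_\theta\arg f=\partial_\nu\log|f|\ge0$. By Hopf's lemma the inequality is strict unless $f$ is constant. So at such a point
\begin{equation}\label{hopf}
w'=-\varpi q,\qquad q'=\varpi w,\qquad\mbox{ with }\ \varpi\ge3\hat k\ge3\gamma C,
\end{equation}
and $\varpi=3\hat k$ only if $f$ is constant. As $q'=-6\bar cCp$, we get $|w|\le2\beta|p|$. Since $4\beta^2E=4\beta^2p^2+q^2$, this shows that
\begin{equation}\label{maxN}
|N|^2\le4\beta^2E\quad\mbox{ at every maximum point of }|N| .
\end{equation}
In particular $\max|N|^2\le4\beta^2\max E$. We also note that
\begin{equation}\label{Ep}
E'=2p\,(p'+3\gamma^2SC).
\end{equation}

We claim that $p\ne0$ at some maximum point of $E$. Suppose that $p=0$ at a maximum point $z_1$. Then $S\ne0$ at $z_1$, and
$$|N(z_1)|^2\ge q(z_1)^2=4\beta^2\max E\ge\max|N|^2 .$$
Hence $z_1$ is also a maximum point of $|N|$, and $w(z_1)=0$. At $z_1$ we have $q'=0$, $q''=-6\bar cCp'$ and $w'=-\varpi q$. The second derivative tests for $|N|^2$ and $E$ give
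$$4\bar c^{\,2}S^2\varpi^2+12\bar c^{\,2}SCp'\le0,\qquad p'(p'+3\gamma^2SC)\le0 .$$
The first inequality says $|p'|\ge\varpi^2|S|/(3C)$, and the second implies $|p'|\le3\gamma^2|S|C$. So $\varpi\le3\gamma C$, and $f$ is constant by (\ref{hopf}). Then every point of $\partial D$ is a maximum point of $|N|$, and $|N|^2\equiv4\beta^2\max E$. By (\ref{maxN}), $E$ is constant. If $p\equiv0$, then $S$ is constant, and $S\equiv0$ by the first identity in (\ref{ident}), contrary to our assumption. Thus $p\neq0$ at some point, and this point is a maximum point of the constant $E$. The claim follows.

At a maximum point of $E$ with $p\ne0$, the second factor in (\ref{Ep}) vanishes, and $E''\le0$ means $p''/p\le-9\gamma^2(1+2S^2)$. By (\ref{wq}) and (\ref{eps}),
$$-\frac wp\ge(9\gamma^2-8e^\epsilon)(1+2S^2)+2p^2+\bar c^{\,2}.$$
At the same point $|N|^2\le4\beta^2\max E=4\beta^2p^2+q^2$, so $|w/p|\le2\beta$. This proves (\ref{star}). $\Box$

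\medskip

If $c=(1,1)$, then $\hat k=k=C$ and $\epsilon=0$. If $S\not\equiv0$, Lemma \ref{key} with $\gamma=1$ gives $2S^2+2p^2\le0$ at a maximum point of $E$, which is impossible. This settles the nonlocal system.

To obtain $c_*$ we argue by contradiction. Suppose that there is a sequence of solutions with $S\not\equiv0$ on $\partial D$, $c_1,c_2>0$ and $0<\delta:=\delta_1+\delta_2\to0$. We omit the index of the sequence. Note that
\begin{equation}\label{expand}
\bar c=1-\tfrac14\delta+O(\delta^2),\qquad\epsilon\le\tfrac12\delta+O(\delta^2).
\end{equation}
By (\ref{eps}) and (\ref{khat}), Lemma \ref{key} applies with $\gamma=\bar ce^{-\epsilon}=1+O(\delta)$. Then (\ref{star}) gives $\max E=O(\delta)$. Hence, uniformly on $\partial D$,
\begin{equation}\label{small}
p^2+S^2=O(\delta),\qquad Q=1+O(\delta).
\end{equation}

We use this to improve the lower bound for $\hat k$. Take any sequence of points $z_0\in\partial D$. The functions $\phi,p,Q,k,\hat k$ transform as scalars under M\"obius transformations. So we may assume that $z_0=1$ and that $\sigma=\sigma_\theta=0$ at $\theta=0$. We regard (\ref{hill}) as an initial value problem for $\sigma$ on $[-\pi,\pi]$. For $Q\equiv1$ its solution is zero, so (\ref{small}) and continuous dependence show that $\sigma\to0$ uniformly on $\partial D$. Thus $u_i\to0$ uniformly on $\partial D$.

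By (\ref{mass}), $\delta_i\int_De^{2u_i}\to0$. Hence $\Delta u_i\to0$ in $L^1(D)$, and Green's representation gives $u_i\to0$ in $L^1(D)$. The kernel in (\ref{khat}) has integral $\frac12$ over $D$, so Fatou's lemma yields $\hat k(z_0)\ge k(z_0)+(\frac12-o(1))\delta$. Moreover
$$k=\bar c\,(C\cosh2\phi_0+S\sinh2\phi_0)\ge\bar cC-O(\delta^{3/2}).$$
As the points $z_0$ were arbitrary, we conclude from (\ref{expand}) and (\ref{small}) that
$$\hat k\ge\big(1+\tfrac14\delta-o(\delta)\big)C\quad\mbox{ on }\partial D .$$
For small $\delta$ we may therefore apply Lemma \ref{key} again, now with $\gamma=1+\frac29\delta$. By (\ref{expand}), the left hand side of (\ref{star}) is at least $1-O(\delta^2)$, while the right hand side is $1-\frac49\delta+O(\delta^2)$. This contradiction completes the proof of Theorem \ref{thm1}. $\Box$

\section{The construction of non-standard solutions}

In this section $A$ is any matrix with $a_{ij}\le0$ for $i\ne j$ such that $(e_ia_{ij})$ is symmetric and positive definite for some $e_1,\dots,e_n>0$. This includes the matrices in Theorem \ref{thm2} and Corollary \ref{cor1}. The inverse $(a^{ij})$ has nonnegative entries, and $(e_ia^{ij})$ is symmetric and positive definite. Let
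$$m_i=\sum_ja^{ij}>0,\qquad\mu=\mbox{the largest eigenvalue of }(a_{ij}m_j).$$
The constant solution of (\ref{circle}) is $e^{v_i}=m_i$.

\begin{prop}\label{prop}
Suppose that there is an integer $l$ with $\max_ia_{ii}m_i<l<\mu$. Then (\ref{toda}) has a non-standard solution for all $c\in(0,1]^n$ close enough to $(1,\dots,1)$.
\end{prop}

We minimize among functions invariant under the rotation by $2\pi/l$, which we simply call invariant. The first inequality on $l$ gives coercivity, by the duality used for Liouville systems in \cite{SW}. The second makes the constant solution unstable. Note that $l\ge2$, because $a_{ii}m_i\ge\sum_ja_{ij}m_j=1$.

\medskip
\noindent{\bf Proof of Proposition \ref{prop}:} Write $\langle f,g\rangle=\frac1{2\pi}\oint fg$. For invariant $v\in H^{1/2}(\partial D;\R^n)$ of mean zero let
$$I(v)=\frac12\sum_{i,j}e_ia^{ij}\langle v_i,\Lambda v_j\rangle-\sum_ie_im_i\log\langle e^{v_i},1\rangle .$$

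{\bf Step one:} $I$ is coercive. The Lebedev-Milin inequality (see \cite{OPS}) states that $\log\langle e^f,1\rangle\le\frac12\langle f,\Lambda f\rangle$ if $f$ has mean zero. For invariant $f$, the substitution $l\theta\to\theta$ improves the constant $\frac12$ to $\frac1{2l}$.

Let $\Lambda^{-1}$ be the convolution with $-2\log|1-e^{\ii\theta}|$ with respect to $d\theta/2\pi$. It annihilates constants and inverts $\Lambda$ on functions of mean zero. Put $\rho_i=e^{v_i}/\langle e^{v_i},1\rangle$ and $H_i=\langle\rho_i,\log\rho_i\rangle\ge0$. By Jensen's inequality, $H_i\ge\langle\rho_i,f\rangle-\log\langle e^f,1\rangle$ for every bounded $f$. We choose $f=l\Lambda^{-1}\rho_i$, and we also use that the kernel of $\Lambda^{-1}$ is bounded below. This gives
\begin{equation}\label{hls}
\langle\rho_i,\Lambda^{-1}\rho_i\rangle\le\frac2lH_i,\qquad\langle\rho_i,\Lambda^{-1}\rho_j\rangle\ge-2\log2 .
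\end{equation}
Fix $t<1$ with $a_{ii}m_i\le tl$ for all $i$. Completing the square, and then using (\ref{hls}) and $a_{ij}\le0$ for $i\ne j$, we get
\begin{align*}
\frac t2\sum_{i,j}e_ia^{ij}\langle v_i,\Lambda v_j\rangle-\sum_ie_im_i\langle\rho_i,v_i\rangle
&\ge-\frac1{2t}\sum_{i,j}e_ia_{ij}m_im_j\langle\rho_i,\Lambda^{-1}\rho_j\rangle\\
&\ge-\sum_ie_im_iH_i-\mathrm{const}.
\end{align*}
Since $\log\langle e^{v_i},1\rangle=\langle\rho_i,v_i\rangle-H_i$, it follows that
$$I(v)\ge\frac{1-t}2\sum_{i,j}e_ia^{ij}\langle v_i,\Lambda v_j\rangle-\mathrm{const}.$$

{\bf Step two:} $\inf I<0$. Let $\xi$ be an eigenvector of $(a_{ij}m_j)$ for $\mu$, so that $\sum_ja^{ij}\xi_j=m_i\xi_i/\mu$. For small $\eta\neq0$,
$$I(\eta\,\xi\cos l\theta)=\frac{\eta^2}4\Big(\frac l\mu-1\Big)\sum_ie_im_i\xi_i^2+O(\eta^3)<0 .$$

{\bf Step three:} the interior terms. Let $X$ be the space of invariant $u\in H^1(D;\R^n)$ with $\oint u=0$. For $c\in(0,1]^n$ define
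\begin{gather*}
J_c(u)=\frac12\sum_{i,j}e_ia^{ij}\int_D\nabla u_i\cdot\nabla u_j-\sum_ie_i\Phi_i(u_i),\\
\Phi_i(f)=\min_{t\in\R}\Big(\delta_i\int_De^{2(f+t)}+c_i\oint e^{f+t}-2\pi m_it\Big).
\end{gather*}
The minimum is attained at a unique, non-degenerate point $t_i(f)$. By the Moser-Trudinger inequalities, $\Phi_i$ is $C^1$ and continuous along weakly convergent sequences. If $u$ is a critical point of $J_c$ in $X$, then $(u_i+t_i(u_i))_i$ is a weak, hence smooth, solution of (\ref{toda}). Indeed, the equations for the $t_i$ allow constant test functions, and averaging allows test functions which are not invariant.

Let $J_{\mathbf 1}$ be the functional for $c=(1,\dots,1)$, and let $\mathring u$ be the difference between $u$ and the harmonic extension of its trace. Then
$$J_{\mathbf 1}(u)-J_{\mathbf 1}(0)=2\pi I(u|_{\partial D})+\frac12\sum_{i,j}e_ia^{ij}\int_D\nabla\mathring u_i\cdot\nabla\mathring u_j .$$
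So $J_{\mathbf 1}$ is coercive, $\inf J_{\mathbf 1}<J_{\mathbf 1}(0)$, and $J_{\mathbf 1}(u)\ge J_{\mathbf 1}(0)$ for radial $u\in X$. Choose a closed ball $B\subset X$ such that $\inf_BJ_{\mathbf 1}<J_{\mathbf 1}(0)$ and $J_{\mathbf 1}\ge J_{\mathbf 1}(0)$ on $\partial B$.

On $B$ the integrals $\int_De^{2u_i}$ and $\oint e^{u_i}$ are bounded, and $\oint e^{u_i}\ge2\pi$. Hence $J_c\to J_{\mathbf 1}$ uniformly on $B$ as $c\to(1,\dots,1)$. For $c$ close to this point, the minimum of $J_c$ over $B$ is therefore attained at an interior point which is not radial. We obtain an invariant non-radial solution $u$.

Suppose that $u$ were the image of a radial solution under $\mathfrak m$. Then $e^{u_1}$ would be a multiple of $|\mathfrak m'|$ on $\partial D$. This function has a unique maximum point unless $\mathfrak m$ is a rotation. Since $l\ge2$, $\mathfrak m$ would be a rotation and $u$ would be radial. So $u$ is not standard. $\Box$

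\medskip
\noindent{\bf Proof of Theorem \ref{thm2}:} Let $r_i=a_{ii}m_i=2m_i$. Then
\begin{equation}\label{ri}
2r_i=2+\sum_{j\ne i}|a_{ij}|r_j .
\end{equation}
Let $r=r_i$ be the largest of these numbers. For every neighbor $j$ of $i$ in the Dynkin diagram, (\ref{ri}) at $j$ gives $r\ge r_j\ge1+r/2$. In particular $r\ge2$. If $r=2$, then (\ref{ri}) shows that $i$ has exactly one neighbor $j$, with $a_{ij}=-1$ and $r_j=2$. The same then holds for $j$, so the algebra is $SU(3)$. Hence $r>2$.

The matrix $(a_{ij}m_j)$ is similar to a symmetric matrix $Y$ with $Y_{jj}=r_j$ and $Y_{ij}^2=\frac14a_{ij}a_{ji}r_ir_j$. Let $x_i=1$, let $x_j=Y_{ij}/(r+1-r_j)$ for the neighbors $j$ of $i$, and let the other entries of $x$ be zero. The diagram is a tree, so no two neighbors of $i$ are adjacent. Using $r+1-r_j\le r/2$ and (\ref{ri}), we find
$$x\cdot Yx-(r+1)|x|^2=-1+\sum_{j\ne i}\frac{Y_{ij}^2}{r+1-r_j}\ge-1+\frac12\sum_{j\ne i}|a_{ij}|r_j=r-2>0 .$$
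Thus $\mu>r+1$, and Proposition \ref{prop} applies with $l=\lfloor r\rfloor+1$. $\Box$

\medskip
\noindent{\bf Proof of Corollary \ref{cor1}:} The first statement follows from Theorems \ref{thm1} and \ref{thm2} and the scalar case \cite{DMR}. In the second one, $\mu=(2+\tau)/(2-\tau)$ and $a_{ii}m_i=(\mu+1)/2$. So Proposition \ref{prop} applies if $l<\mu<2l-1$ for some integer $l$. These intervals cover $(2,3)\cup(3,\infty)$, which corresponds to $\frac23<\tau<2$, $\tau\ne1$. The case $\tau=1$ is Theorem \ref{thm1}. $\Box$

\section{The Proof of Theorem \ref{thm3}}

We first transfer (\ref{line}) to the circle, as in \cite{DMR}. Let $x=\tan(\theta/2)$ and
$$v_i(\theta)=u_i(x)-\log\frac2{1+x^2},\qquad g(\theta)=-2\log|1+e^{\ii\theta}|=2\sum_{m\ge1}\frac{(-1)^m}m\cos m\theta .$$
Then $e^{v_i}d\theta=e^{u_i}dx$. A $\frac12$-harmonic function with the integrability in (\ref{line}) is constant. So a function $u$ with finite masses solves (\ref{line}) if and only if
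\begin{equation}\label{rep}
u_i(x)=\frac1\pi\int_\R\log\frac{\sqrt{1+y^2}}{|x-y|}\sum_ja_{ij}e^{u_j(y)}dy+\mathrm{const}.
\end{equation}
If $y=\tan(\vartheta/2)$, then $|e^{\ii\theta}-e^{\ii\vartheta}|^2=4|x-y|^2/((1+x^2)(1+y^2))$. Also $g=\log(1+x^2)+\mathrm{const}$. Therefore (\ref{rep}) is equivalent to
\begin{equation}\label{sing}
v_i=\hat v_i+\alpha_ig,\qquad\Lambda\hat v_i+1-\alpha_i=\sum_ja_{ij}e^{v_j},\qquad\alpha_i=1-\frac1{2\pi}\sum_ja_{ij}M_j .
\end{equation}
The formula for $\alpha_i$ is just the integral of the equation before it.

Following Brezis-Merle \cite{BM}, we split the right hand side of the equation for $\hat v_i$ into a bounded function and one of small $L^1$ norm. Jensen's inequality then shows that $e^{|\hat v_i|}\in L^s$ for all $s<\infty$. By bootstrapping, $v$ is smooth away from $\theta=\pi$, and it is smooth everywhere if $\alpha_1=\alpha_2=0$.

\medskip
{\bf Step one:} the ellipse. Let $\eta\in C_c^\infty(\R)$ equal $1$ near $0$, and let $Z(x)=x\eta(x/R)$. We differentiate (\ref{rep}), multiply by $Ze^{u_i}$, integrate and sum over $i$. Since $A$ is symmetric,
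$$\sum_i\int_\R\frac{dZ}{dx}\,e^{u_i}=\frac1{2\pi}\sum_{i,j}a_{ij}\iint\frac{Z(x)-Z(y)}{x-y}\,e^{u_i(x)}e^{u_j(y)}dx\,dy .$$
The Lipschitz constant of $Z$ does not depend on $R$. Letting $R\to\infty$ gives (\ref{ellipse}).

\medskip
{\bf Step two:} equal masses. If $M_1=M_2$, then (\ref{ellipse}) gives $M_i=2\pi$, so $\alpha_i=0$ and $v$ is a smooth solution of (\ref{circle}). By Theorem \ref{thm1}, $v_1=v_2=\log|\mathfrak m'|$ for an automorphism $\mathfrak m$. On the line this is the stated formula. The converse is obvious.

\medskip
{\bf Step three:} unequal masses. We look for even solutions of (\ref{sing}) in the form $v_1=\sigma+\phi$, $v_2=\sigma-\phi$, with $\sigma=\hat\sigma+\alpha g$ and $\phi=\hat\phi+\beta g$. Thus we need a zero of
$$F(\alpha,\beta,\hat\sigma,\hat\phi)=\big(\Lambda\hat\sigma+1-\alpha-e^\sigma\cosh\phi,\ \ \Lambda\hat\phi-\beta-3e^\sigma\sinh\phi\big).$$
For $|\alpha|+|\beta|<\frac18$, $F$ is a $C^1$ map of $\R^2\times H^1_{\rm even}\times H^1_{\rm even}$ into $L^2_{\rm even}\times L^2_{\rm even}$. We have $F(0)=0$, and $DF(0)$ is the map
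$$(\alpha,\beta,\hat\sigma,\hat\phi)\mapsto\big((\Lambda-1)\hat\sigma-\alpha(1+g),\ \ (\Lambda-3)\hat\phi-\beta(1+3g)\big).$$
The coefficients of $\cos\theta$ and $\cos3\theta$ in $g$ are not zero. Hence $DF(0)$ is an isomorphism on the subspace where $\hat\sigma\perp\cos\theta$ and $\hat\phi\perp\cos3\theta$. The implicit function theorem gives a continuous curve of zeros of $F$, defined for small $t$ and starting at $0$, along which the coefficient of $\cos3\theta$ in $\hat\phi$ is $t$.

These zeros are solutions of (\ref{line}). Their masses depend continuously on $t$ and equal $(2\pi,2\pi)$ at $t=0$. If $M_1=M_2$ for some $t$, then Step two gives $\beta=0$ and $\phi\equiv0$, so $t=0$. Thus the masses cover an arc of (\ref{ellipse}) with an endpoint at $(2\pi,2\pi)$. Exchanging $u_1$ and $u_2$ gives the arc on the other side. $\Box$

\end{document}
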